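# Quadrics and Hermitian varieties are determined by their size and their intersection numbers in one large dimension

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Throughout, $P$ is a non-singular quadric of $\mathrm{PG}(n,q)$ with $q\ge3$, or a non-singular Hermitian variety $H(n,q)$ with $q\ge9$ a square, and $n\ge4$. For a point set $K$, put
$$\mathrm{Spec}_d(K)=\{|K\cap\Pi| : \Pi\text{ a subspace of projective dimension }d\}.$$
We write $K\cong P$ for projective equivalence. The best general characterization by large subspaces that I know is the following.

**Theorem 0** (De Winter–Schillewaert [1]). *If $\mathrm{Spec}_d(K)=\mathrm{Spec}_d(P)$ for both $d=n-1$ and $d=n-2$, then $K\cong P$.*

Later characterizations of families of hyperplanes use this theorem with both hypotheses [7, 8]. Hyperplanes alone do not suffice, because quasi-polar spaces exist [2, 6].

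For small subspaces there are the line characterizations of Tallini, Tallini Scafati, Hirschfeld–Thas and Glynn (see [9]). There are also characterizations by planes and solids together, due to Ferri–Tallini [3], Schillewaert [4] and Schillewaert–Thas [5].

We replace the whole hyperplane hypothesis of Theorem 0 by the single equation $|K|=|P|$. Outside the parabolic case, we also replace codimension 2 by any one dimension in the upper half of the range.

**Theorem 1.** *Suppose that $|K|=|P|$ and $\mathrm{Spec}_d(K)=\mathrm{Spec}_d(P)$ for one value of $d$, where*

* *$n/2\le d\le n-2$ if $P$ is hyperbolic, elliptic or Hermitian;*
* *$d=n-2$ if $P$ is parabolic.*

*Then $K\cong P$.*

If the hyperplane hypothesis is kept, every other dimension works.

**Theorem 2.** *Let $P$ be hyperbolic, elliptic or Hermitian. If $\mathrm{Spec}_{n-1}(K)=\mathrm{Spec}_{n-1}(P)$, and $\mathrm{Spec}_d(K)=\mathrm{Spec}_d(P)$ for one $d$ with $1\le d\le n-2$, then $K\cong P$.*

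The cases $d=n-2$ and $d=1$ of Theorem 2 are Theorem 0 and its dual. Thus a non-classical quasi-polar space of these types has the wrong intersection numbers in every dimension from $1$ to $n-2$.

The proof starts from one subspace with the most extreme intersection number and descends through such subspaces as far as possible. At the bottom the structure is rigid enough to determine every hyperplane section, and Theorem 0 then applies. Besides Theorem 0 and standard facts from [9], we use only [6, Lemma 2.1]: for non-parabolic $P$ and $n\ge4$, the equality $\mathrm{Spec}_{n-1}(K)=\mathrm{Spec}_{n-1}(P)$ implies $|K|=|P|$.

## 2. Notation and counting

Let $V=\mathbb F_q^N$, where $N=n+1$. From now on a *$j$-space* has vector dimension $j$, so it has $\theta_j=(q^j-1)/(q-1)$ points. We always assume $|K|=|P|$. Define:

| | $r$ | $\nu=q/r$ | $\gamma=(q-1)/(r-1)$ | $\eta$ |
|---|---|---|---|---|
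| quadric | $q$ | $1$ | $1$ | $0$ |
| Hermitian | $\sqrt q$ | $r$ | $r+1$ | $-1/r$ |

Put $\varphi(v)=1$ if $v=0$ or $\langle v\rangle\in K$, and $\varphi(v)=-1/(r-1)$ otherwise. For a $j$-space $U$, define the integer
$$S(U)=\sum_{v\in U}\varphi(v)=1+\gamma\,(r|K\cap U|-\theta_j).$$
For quadrics this is $q(|K\cap U|-\theta_{j-1})$.

If $M$ runs over the hyperplanes of a $(j+1)$-space $Z$, then
$$\sum S(M)=q^j+\theta_jS(Z),\tag{1}$$
$$\sum S(M)^2=\gamma q^{2j}+(q+1-\gamma)q^{j-1}S(Z)+\theta_{j-1}S(Z)^2.\tag{2}$$
These are Fourier inversion and Parseval's identity for $\varphi$ on $Z$. Indeed, each $M$ accounts for $q-1$ Fourier coefficients equal to $(qS(M)-S(Z))/(q-1)$, and $(r-1)\varphi^2=(r-2)\varphi+1$.

If $X$ runs over the subspaces with $A\subset X\subseteq B$ and $\dim X=\dim A+1$, then
$$\sum\big(S(X)-S(A)\big)=S(B)-S(A).\tag{3}$$
If $A$ has codimension $k$ and $H$ runs over the hyperplanes of $V$ containing $A$, then
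$$\sum S(H)=\theta_{k-1}S(V)+q^{k-1}S(A).\tag{4}$$

Except in Section 6.3, $P$ is not parabolic. Let $g$ be its rank, and put $b=N-g$ and $T=S(V)$. Then:

* for $Q^+$, $N=2g$ and $T=q^g$;
* for $Q^-$, $N=2g+2$ and $T=-q^{g+1}$;
* for $H$, $g=\lfloor N/2\rfloor$ and $T=(-r)^N$.

So $T^2=q^N$, and $q^b/T$ equals $1$ if $T>0$ and $-r$ if $T<0$. Put $\sigma(U)=S(U)/T$, and call $U$ **extreme** if $\sigma(U)=1$.

For $K=P$, the standard point counts show that on $m$-spaces with $m\ge b$ and $c=N-m$, the function $\sigma$ takes the value $1$, and all its values lie in
$$\{0,1\}\cup\{\pm q^{-i}:1\le i\le c/2\}\ \text{ (quadric)},\qquad \{(-r)^{-i}:0\le i\le c\}\ \text{ (Hermitian)}.\tag{5}$$
The $|P|$ tangent hyperplanes of $P$ have $\sigma=1$, and the others have $\sigma=\eta$.

By (1) and (2), a quadratic polynomial in $\sigma(H)$ has the same sum over all hyperplanes for $K$ as for $P$. In particular,
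$$\sum_H(\sigma(H)-1)(\sigma(H)-\eta)=0.\tag{6}$$

**Lemma 3.**

(a) *$k$ pairwise non-parallel hyperplanes of an affine space over $\mathbb F_q$ leave at most a fraction $(q-1)/(k+q-1)$ of it uncovered.*

(b) *Seven distinct hyperplanes of a vector space over $\mathbb F_3$ leave a fraction less than $4/27$ uncovered.*

(c) *For $q\ge3$, no non-empty set in $\mathrm{PG}(3,q)$ meets every line in $0$ or $2$ points.*

(d) *If a $j$-space $U$ contains $\theta_{j-2}$ points of $K$, and each hyperplane of $U$ contains at least $\theta_{j-3}$ of them, then $K\cap U$ is a $(j-2)$-space.*

*Proof.* (a) The number of the hyperplanes through a random point has mean $k/q$ and second moment $k(k+q-1)/q^2$. Apply Cauchy–Schwarz.

(b) Let the seven linear forms have rank $k\ge3$, and use $k$ of them as coordinates. An uncovered vector has all these coordinates equal to $\pm1$. This settles $k\ge5$.

For $k\le4$, each further form vanishes on at least a quarter of the sign vectors, and different hyperplanes give different zero sets. For $k=4$, the further forms therefore remove more than a quarter of the sign vectors. For $k=3$ they remove more than half, since two antipodal pairs have only three non-empty symmetric subsets. Finally, $\frac34(\frac23)^4=\frac12(\frac23)^3=\frac4{27}$.

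(c) Such a set has $q^2+q+2$ points and meets planes in $0$ or $q+2$ points. The planes on an external line show that $q+2$ divides $4$.

(d) The hyperplane intersection sizes lie in $[\theta_{j-3},\theta_{j-2}]$. Their first two moments are those of a $(j-2)$-space, so only the end values occur, with the same frequencies. Thus two hyperplanes of $U$ contain $K\cap U$. ∎

## 3. A lemma on planes

Put $I=[-1/r,1/q]\cup\{1\}$. Put $J=(-1,1]$ for quadrics and $J=[-1/(r-1),1]$ for Hermitian varieties. Then $I\subset J$.

**Lemma 4.** *Let $B$ be extreme, let $A\subset B$ have codimension $3$ in $B$, and put $a=q\sigma(A)$. In the projective plane $B/A$, suppose that all points have $\sigma\in I$, that all lines have $\sigma\in J$, and that the set $\mathcal B$ of extreme points is non-empty.*

(i) *If $a>1$, then either every point is extreme and $a=q$, or we are in the* **hyperoval case**: *$P$ is a quadric, $q$ is even, $\mathcal B$ is a hyperoval, and the external lines through any point off $\mathcal B$ have average $\sigma$ at most $-1+2/q$.*

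(ii) *If $a=1$, then $\mathcal B$ lies on a line.*

*Proof.* By (3),
$$\sum_{p\in L}\sigma(p)=\sigma(L)+a,\qquad \sum_{L\ni p}\sigma(L)=1+q\sigma(p).\tag{7}$$
Hence every line meeting $\mathcal B$ is extreme.

For $p\notin\mathcal B$, let $e_p$ be the number of lines through $p$ that meet $\mathcal B$. The second sum in (7) is then at most $2$. The definition of $J$ gives $e_p\le(q+2)/2$ for quadrics, and $e_p\le r+1<(q+2)/2$ in the Hermitian case.

(i) A line meeting $\mathcal B$ has point sum $1+a>2$, so it contains at least two points of $\mathcal B$. Thus $|\mathcal B|\ge q+2$. If all lines meet $\mathcal B$, then (7) gives the first alternative.

Otherwise, summing $e_p$ along a line missing $\mathcal B$ shows that at most $(q+1)(q+2)/2$ lines meet $\mathcal B$, and fewer in the Hermitian case. Now use the dual of the usual count for planar Kakeya sets. List the points of $\mathcal B$, starting with three collinear ones if possible. The $i$-th point lies on at least $q+2-i$ lines containing no earlier point. So at least $(q+1)(q+2)/2$ lines meet $\mathcal B$, and more if three points are collinear. Hence $P$ is a quadric and $\mathcal B$ is a hyperoval. The bound on the average follows from (7).

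(ii) Suppose $\mathcal B$ is not collinear, and put $\beta=|\mathcal B|$. Every line meeting $\mathcal B$ has point sum $2$. So on a tangent line, all points off $\mathcal B$ have $\sigma=1/q$.

Let $L$ contain $k\ge2$ points of $\mathcal B$. On $L\setminus\mathcal B$, the numbers $1-q\sigma(p)$ lie in $[0,1+\nu]$ and sum to $(k-1)(q-1)$. This gives $k\le1+\nu$. A point of $\mathcal B\setminus L$ is joined by a non-tangent line to every point of $L$ with $\sigma\ne1/q$. Therefore
$$\beta\ge3+\frac{q-1}{1+\nu}.$$

*Hermitian case.* We have $r+2\le\beta\le(r+1)^2$, where the upper bound comes from $e_p\le r+1$ and $k\le r+1$. Choose distinct $p_0,\dots,p_{r+1}\in\mathcal B$. At least $q-r$ lines through $p_0$ contain no other $p_i$. Since $r(q-r)>(r+1)^2$, one of them has at least $q-r+1>\binom{r+1}2$ points off $\mathcal B$. One of these points lies on no line $p_ip_j$. It has $e_p\ge r+2$, a contradiction.

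*Quadric case.* Here $\mathcal B$ is an arc with $h=q+2-\beta\le(q-1)/2$ tangents at each point. Put $\omega=\sigma$ off $\mathcal B$ and $\omega=0$ on $\mathcal B$. The line sums $\omega(L)$ are $0$ on secants, $1$ on tangents, and $\sigma(L)+1>0$ on external lines.

The total of $\omega$ is $h$, so the external line sums add up to $(q+1-\beta)h=h(h-1)$. External lines exist, so $h\ge2$, and hence $q\ge5$. Next,
$$\beta h\le\sum_L\omega(L)^2=h^2+q\sum_p\omega(p)^2<h^2+q+1 .$$
Thus $h(q+2-2h)<q+1$. But for $2\le h\le(q-1)/2$, the left side is at least $\min\{2(q-2),\,3(q-1)/2\}\ge q+1$. ∎

## 4. The descent

**Proposition 5.** *Let $b\le m\le N-2$. Suppose that:*

(a) *some $m$-space is extreme;*

(b) *every hyperplane of an extreme $(m+1)$-space has $\sigma\in I$;*

(c) *every $(m+1)$-space has $\sigma\in J$;*

(d) *if $m=N-2$, the hyperoval case of Lemma 4 does not occur with $B=V$.*

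*Then $K\cong P$.*

*Proof.* Call a subspace **good** if every subspace containing it is extreme. Since $V$ is extreme, (3) shows that an extreme subspace $A$ is good as soon as all $(\dim A+1)$-spaces on $A$ have $\sigma\le1$. In particular, extreme $m$-spaces are good.

**Step 1.** *For $b\le j\le m+1$, every hyperplane $A$ of a good $j$-space $U$ has $\sigma(A)\in I$, and $A$ is good if it is extreme.*

This holds for $j=m+1$. Let $j\le m$ and use downward induction. Every $j$-space on $A$ lies in a good $(j+1)$-space, so it has $\sigma\in I$. This proves the second assertion. By (3), in the projective space $V/A$,
$$\text{on each line through }U,\text{ the other }q\text{ points have }\sigma\text{-sum }q\sigma(A).\tag{8}$$
Hence $\sigma(A)\ge-1/r$.

Lemma 4 applies to every plane of $V/A$ through an extreme point. Its lines have $\sigma\in J$ if $j=m$, and $\sigma\in I$ if $j<m$. Suppose that $\sigma(A)>1/q$ and $\sigma(A)\ne1$. Then all these planes are in the hyperoval case. That case needs a line with $\sigma\le-1/2$, so $j=m$. By (d), $m\le N-3$. The extreme points in a solid of $V/A$ through $U$ now contradict Lemma 3(c).

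**Step 2.** *There is a good $b$-space.*

Let $U$ be a good $j$-space with $b\le j\le m+1$, and put $\mu=q^j/T$. Write $a=q\sigma(A)$ for its hyperplanes $A$. By (1) and (2),
$$\sum(1-a)=1-\mu,\qquad \sum(1-a)^2=(\mu-1)(\gamma\mu+q-1).\tag{9}$$
Suppose $j>b$ and no $A$ is extreme. Then $0\le1-a\le1+\nu$ for all $A$, and $\mu\ge q$ or $\mu\le-qr$. If $\mu\ge q$, the first sum is negative. If $\mu\le-qr$, the ratio of the two sums is $\gamma|\mu|-q+1>1+\nu$. Both are impossible. So $U$ has a good hyperplane, and we can descend to dimension $b$.

**Step 3.** *The hyperplanes $A$ of a good $b$-space $U$.*

None is extreme, since $-q^{b-1}/(r-1)<S(A)\le q^{b-1}$. So $-\nu\le a\le1$, and there are three cases.

* If $T>0$, then (9) gives $a=1$ for all $A$.
* If $P$ is Hermitian and $T<0$, the sums in (9) are $r+1$ and $(r+1)^2$. So one $A$ has $a=-r$ and the others have $a=1$.
* If $P$ is elliptic, then $|K\cap U|=\theta_g$ and $|K\cap A|=\theta_g-aq^{g-1}\ge\theta_{g-1}$. By Lemma 3(d), $G=K\cap U$ is a $g$-space. So $a=0$ if $A\supset G$, and $a=1$ otherwise.

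**Step 4.** *The hyperplanes of $V$.*

Those containing $U$ are extreme. The others fall into the families $\mathcal H_A=\{H:H\cap U=A\}$. For $H\in\mathcal H_A$, formula (3) gives
$$\sigma(H)-\sigma(A)=\sum_{p\in H/A}(\sigma(p)-\sigma(A)).$$

Let $a=1$. By Lemma 4(ii), the extreme points of $V/A$ lie on one line $L_A$ through $U$. By (8), all points off $L_A$ have $\sigma=1/q=\sigma(A)$. Hence
$$\sigma(H)=\sigma(H\cap L_A)\qquad(H\in\mathcal H_A).\tag{10}$$
Call $A$ **flat** if $U$ is the only extreme point of $V/A$, and **branching** otherwise. If $A$ is flat, then $\sigma=1/q$ on $\mathcal H_A$.

*Hermitian case.* If $a=-r$, then (8) forces $\sigma(p)=-1/r=\sigma(A)$ for all $p\ne U$. So $\sigma=\eta$ on $\mathcal H_A$. Together with (10), this gives $\eta\le\sigma(H)\le1$ for every hyperplane $H$. By (6), $\sigma(H)\in\{1,\eta\}$.

*Quadric case.* Step 5 will show that no $A$ is flat. If $a=0$, then (8) shows that $\sigma$ has sum $0$ on $\mathcal H_A$. This family therefore contributes $\sum\sigma(H)^2$ to (6).

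If $A$ is branching, then by (8) the line $L_A$ has exactly one extreme point besides $U$, and its remaining points have $\sigma$-sum $0$. By (10), $\mathcal H_A$ contributes a positive multiple of the sum of their squares. All contributions to (6) must vanish, so again $\sigma(H)\in\{1,\eta\}$.

**Step 5.** *For quadrics, no $A$ is flat.*

There are $\theta_g$ spaces $U'\supset U$ of dimension $b+1$. Let $U_1\ne U$ be an extreme hyperplane of such a $U'$. By (8), $U\cap U_1$ has $a>0$, so it is branching. Each branching $A$ arises from exactly one $U_1$.

*Hyperbolic case.* Here $U\subseteq K$, so every hyperplane of $U'$ has $S\ge0$. Formula (9) for $U'$ gives $\sum a(a-1)=2q(q-1)$. The non-extreme terms are at most $0$, so $U'$ has a second extreme hyperplane. Hence all $\theta_g$ hyperplanes of $U$ are branching.

*Elliptic case.* Formula (9) for $U'$ gives
$$\sum(a^2-1)=(q^2+1)(q^2-q-1)>(q^2-q)(q^2-1).$$
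So $U'$ has at least $q^2-q+1$ extreme hyperplanes $U_i$, and
$$U\text{ has at least }(q^2-q)\theta_g\text{ branching hyperplanes.}\tag{11}$$

By Step 3, the $g$-spaces $G_i=K\cap U_i$ pairwise meet in dimension $g-1$. So they either share a $(g-1)$-space or lie in one $(g+1)$-space $X\subset U'$.

Suppose they lie in $X$. Then (3) gives $1+q\sigma(X)\ge-(q+1)/q$. Equivalently, a fraction at least $(q-1)(q^2-2q-1)/q^3$ of the vectors of $X$ have $\varphi\ne1$. These vectors avoid all the $G_i$. This contradicts Lemma 3(a) if $q\ge4$, and Lemma 3(b) if $q=3$. Thus, within each $U'$, the $G_i$ share a $(g-1)$-space.

Now suppose $A_0$ is flat. Consider a pencil of hyperplanes of $U$ that includes $A_0$ and has no member containing $G$. Let $C$ be its axis. We claim that it has at most one branching member.

Suppose $A_1=U\cap U_1$ and $A_2=U\cap U_2$ are two, with $U_1,U_2$ extreme. Since $A_1\cap G\ne A_2\cap G$, we have $U+U_1\ne U+U_2$. As $U=A_1+A_2\subset U_1+U_2$, it follows that $U_1\cap U_2=C$.

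All members of the pencil have $a=1$, so $\sigma(C)=1/q^2$ by (3). By (3) again, all hyperplanes of $U_1$ on $C$ have $a=1$.

Choose a hyperplane $H\supset U_2$ with $H\not\supset U$. It is extreme and does not contain $U_1$. By (10), applied to $U_1$, it contains a good $b$-space $U_3\supset H\cap U_1$. We have $C\subseteq U_3\cap U\subseteq A_2$. If $U_3\supset A_2$, then $U_3=U_2$, contrary to $U_1\cap U_2=C$. So $U_3\cap U=C$.

Hence some hyperplane of $V$ contains $U_3+A_0$ but not $U$. It is extreme and belongs to $\mathcal H_{A_0}$, which contradicts flatness. This proves the claim.

There are $q^2\theta_{g-1}$ such pencils, and at most $q^2$ hyperplanes with $a=1$ lie in none of them. So (11) gives $(q^2-q)\theta_g\le q^2\theta_{g-1}+q^2$. This says $(q-2)\theta_g\le q-1$, which is false.

**Step 6.** *Codimension $2$.*

We now know that $\sigma(H)\in\{1,\eta\}$ for all $H$. By (1), the frequencies are those of $P$. By Step 4, every extreme hyperplane $H$ contains a good $b$-space, which we again call $U$.

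Let $D$ be a hyperplane of $H$. If $D\supseteq U$, all $q+1$ hyperplanes on $D$ are extreme. Otherwise the $q$ hyperplanes on $D$ other than $H$ belong to $\mathcal H_A$, where $A=D\cap U$. If $a\ne1$, none of them is extreme. If $a=1$, then by (8) and (10) exactly $\nu$ points of $L_A\setminus\{U\}$ are extreme. The $q$ hyperplanes meet $L_A\setminus\{U\}$ either in one common point or in all its points.

So $D$ lies on $1$, $\nu+1$ or $q+1$ extreme hyperplanes. By (4), this leaves three values for $\sigma(D)$. Their frequencies inside $H$ are fixed by (1) and (2), so they equal those of $P$. Summing over extreme $H$, all codimension-2 frequencies of $K$ equal those of $P$, including the number of spaces on no extreme hyperplane. Theorem 0 gives $K\cong P$. ∎

## 5. Theorem 1 in codimension at least 3

Assume the hypotheses of Theorem 1. Put $m=d+1>N/2$ and $c=N-m\ge2$. By (5), conditions (a) and (b) of Proposition 5 hold. It remains to verify (c) and (d).

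Write $s=q\sigma(M)$ for $m$-spaces and $u=q\sigma(Z)$ for $(m+1)$-spaces. Put
$$\theta=\theta_{m-1},\qquad\lambda=q^{m+1}/T.$$
Then $s\in[-\nu,1]\cup\{q\}$ and $\lambda^2=q^{m+2-c}$. Moreover $\lambda\ge q^2$ or $\lambda\le-qr$. Summing over the hyperplanes of $Z$, formulas (1) and (2) give, for all real $\alpha,\beta$,
$$\sum(s-\alpha)=(q\theta+1)(u-q\alpha)+\lambda-\alpha,\tag{12}$$
$$\begin{aligned}\sum(s-\alpha)(s-\beta)={}&\theta(u-q\alpha)(u-q\beta)+\gamma\lambda^2+\lambda\Big(\frac{q+1-\gamma}{q}u-\alpha-\beta\Big)\\&-(\alpha+\beta)u+(q+1)\alpha\beta .\end{aligned}\tag{13}$$

**Divisibility.** Put $\delta=q^{1-\lfloor c/2\rfloor}$ for quadrics and $\delta=(-r)^{2-c}$ for Hermitian varieties. Put $\Delta=\gamma|\delta|$.

By (5), all $s/\delta$ are integers. The denominator of $z=u/\delta$ is a power of the characteristic, and by (12) it divides $q\theta+1$. So $z$ is an integer. In the Hermitian case $z=S(Z)/(-r)^m\equiv1\pmod\gamma$. In both cases,
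$$u-q,\quad u-q^2,\quad u+\nu,\quad u+q\nu\ \in\ \Delta\mathbb Z .$$
In the Hermitian case each $s/\delta$ is $0$ or $1$ modulo $r$. Then (13) with $(\alpha,\beta)=(0,\delta)$ gives $r\mid z^2-z$. As $r$ is a prime power,
$$z\equiv0\text{ or }1\pmod r.\tag{14}$$

**The gap below $q$.** By (13),
$$0\le R(u):=\sum(s-1)(s-q)=-\theta(u-q)(q^2-u)+E(u),\tag{15}$$
where $E$ is affine, with $E(q)=\gamma\lambda(\lambda-1)$ and $E(q^2)=(\lambda-q)(\gamma\lambda+q^2-1)$. On $[q,q^2]$ we therefore have $E\le2\lambda^2$ for quadrics and $E\le\frac43\gamma\lambda^2$ for Hermitian varieties.

**Lemma 6.** *For all $c\ge2$ we have $-q\nu<u<q^2$.*

*Proof.* We have $\Delta(q\theta+1)>q^{m-c/2}\ge\sqrt3\,|\lambda|>|\lambda|+q$. So (12), with $\alpha=q$ and with $\alpha=-\nu$, gives $-q\nu\le u\le q^2$.

Suppose $u=-q\nu$. Then $\sum(s+\nu)=\lambda+\nu$, so $\lambda>0$. Also $\sum s(s+\nu)=(\lambda+\nu)(\gamma\lambda-q\nu)$. Hence $\gamma\lambda-q\nu\le q$, so $\lambda\le2q$, a contradiction.

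Suppose $u=q^2$. Then $\sum(q-s)=q-\lambda$, so $\lambda<0$. The inequality $R\le(1+\nu)\sum(q-s)$ gives $\gamma|\lambda|\le q^2+\nu$. Thus $P$ is elliptic and $m=g+2$.

Now $|K\cap Z|=\theta_{g+1}$, and each hyperplane of $Z$ contains at least $\theta_g$ of these points. By Lemma 3(d), $K\cap Z$ is a $(g+1)$-space. Since $s\ge-1$, each $m$-space on it contains at most $q^{g-1}$ further points of $K$. So
$$|K|\le\theta_{g+1}(1+q^{g-1})<\theta_g(q^{g+1}+1)=|P|,$$
a contradiction. ∎

**Lemma 7.** *If $c\ge3$, then every $(m+1)$-space has $\sigma\in J$.*

*Proof.* Suppose $q<u<q^2$. Then $(u-q)(q^2-u)\ge\Delta(q^2-q-\Delta)$. Also $\theta\ge(1+1/q)q^{m-2}$. So (15) forces
$$(1+1/q)(q^2-q-\Delta)\le2\gamma q^{4-c}/\Delta .$$
For quadrics, $\Delta\le1$ and the right side is at most $2q$. For Hermitian varieties, $\Delta\le4/3$ and the right side is at most $2r^3$. Both are impossible for $r\ge3$. Hence $u\le q$. With Lemma 6, this settles quadrics.

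In the Hermitian case, suppose $-qr<u<-q/(r-1)$. Put $v=u+qr$ and $v'=-r-u$. These are positive multiples of $\Delta$ with sum $r(q-1)$. Since $v'>r/(r-1)>\Delta$, we have $v'\ge2\Delta$.

No $s$ lies in $(-r,-1/r)$, so (13) gives
$$0\le\sum(s+r)(s+1/r)=-\theta vv'+E'(u).$$
Here $E'$ is affine, with $E'(-r)=\gamma\lambda(\lambda+1/r)$ and $E'(-qr)=(\lambda+r)\big(\gamma\lambda-(q^2-1)/r\big)$. Both values are at most $\frac54\gamma\lambda^2$. Therefore $vv'\le\frac54\gamma q^{4-c}$.

For $c\ge4$, this contradicts $vv'\ge\gamma r^{2-c}(r^3-r-1)$. For $c=3$, the value $v=\Delta$ would give $z=q^2-\gamma\equiv-1\pmod r$, contrary to (14). So $v\ge2\Delta$, and $vv'>2\gamma(q-2)>\frac54\gamma q$, again a contradiction. ∎

Proposition 5 now proves Theorem 1 for $c\ge3$.

## 6. Theorem 1 in codimension 2

In this section we use the dual space. *Points*, *lines* and *planes* are the subspaces of $V$ of codimension $1$, $2$ and $3$.

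In Sections 6.1 and 6.2 we keep the notation of Section 5. Thus $u(x)$ and $s(\ell)$ are integers, and $\lambda^2=q(q-1)\theta+q$. Put $\tau(\pi)=q^2\sigma(\pi)$. By (3),
$$\sum_{x\in\ell}u(x)=q+qs(\ell),\qquad\sum_{x\in\ell\subset\pi}s(\ell)=u(x)+\tau(\pi).\tag{16}$$

Call $\ell$ **full** if $s(\ell)=q$, and let $f(x)$ be the number of full lines through $x$. If $u\le q$ everywhere, then $u=q$ at every point of a full line.

A line $\ell$ lies in $q\theta+1$ planes. Given $x\in\ell\subset\pi$, the **class** of $x$ consists of the $q$ other lines of $\pi$ through $x$. Its $s$-sum is $u(x)+t$, where $t=\tau(\pi)-s(\ell)$.

### 6.1 Hermitian varieties

Here $s\in\{-r,1,q\}$. Put $k_0=q(r-1)\ge18$, so that $\gamma\lambda^2=\gamma^2k_0\theta+\gamma q$.

Suppose $u=q+\gamma k$ with $k>0$. By Lemma 6, $k<k_0$. By (15), $k(k_0-k)\le\frac43(k_0+1)$, so $k\in\{1,k_0-1\}$. The second value violates (14). Hence $u\le q+\gamma$.

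**Some point has $u=q$.** Put $w=(u+r)/\gamma$, an integer congruent to $u$ modulo $r$. We have $-r(r-1)<w\le r+1$. Formula (13) with $(\alpha,\beta)=(1,-r)$ reads
$$r(r-1)f=\theta\,w(w+\kappa+\zeta),\qquad \kappa=r(r-2),\qquad \zeta=\frac{(r-1)(1+\lambda/r)}{(r+1)\theta}.\tag{17}$$
Since $\theta\ge r^{m-1}+1$, we have $0<|\zeta|\le(r-1)/(r+1)$. As $f\ge0$, the only multiples of $r$ that $w$ can equal are $-\kappa$, $0$ and $r$.

By (14) and (16), every line has a point with $r\mid w$. Points with $w=0$ lie on no full line. So if $w=r$ never occurs, then every full line has a point with $w=-\kappa$.

There are at most $q|P|/\kappa^2$ such points, since $\sum w^2=q|P|$. Also $\sum f$ is the same as for $P$, so the number of full lines is
$$\frac{|P|\,\theta\,(r(r-1)+\zeta)}{(r-1)(q+1)}.$$
Using (17) at $w=-\kappa$, we obtain
$$\frac{r(r-1)+\zeta}{q+1}\le\frac{|\zeta|}{r-2}.$$
The left side exceeds $1/2$ and the right side does not. So some point $x$ has $w=r$, that is, $u(x)=q$.

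**No point has $u=q+\gamma$.** Suppose $h$ is such a point. In each plane on the line $hx$, the class sums of $h$ and $x$ differ by $\gamma\not\equiv0\pmod{q-1}$. So one of the two classes contains a line with $s=-r$.

The number of such lines through a point is $R(u)/(r\gamma^2)$. Hence
$$r(q\theta+1)\le\frac{R(q)+R(q+\gamma)}{\gamma^2}=(k_0+1)\theta+r-1-\frac\lambda r<(k_0+3)\theta<rq\theta,$$
a contradiction.

Thus $u\le q$, and every point with $u\ne q$ has $f=0$. Since $\zeta\notin\mathbb Z$, formula (17) gives $u=-r$ at these points. Proposition 5 applies.

### 6.2 Hyperbolic and elliptic quadrics

Here $s\in\{-1,0,1,q\}$ and $-q<u<q^2$. If $N=6$, then $\theta=q^2+q+1$ and $|\lambda|=q^2$. If $N\ge8$, then $|\lambda|\ge q^3$ and $\theta>q|\lambda|+q^2$.

Formulas (1), (2) and (13) specialize as follows. Over the lines through a point,
$$R(u)=\theta-1-(u-q-1)\big((q^2-1-u)\theta-\lambda+q+1\big),\tag{18}$$
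$$\sum(s^2-1)=(u^2-q)\theta+\lambda u-1\le(q^2-1)f .\tag{19}$$
Over the planes on a line with value $s$,
$$\sum t=\lambda-s,\qquad\sum t^2=(\lambda-s)(\lambda+(q-1)s).\tag{20}$$
Over all points,
$$\sum u=\theta_N-1+q\lambda,\qquad\sum u(u-q)=0.\tag{21}$$

**Step 1.** *If $u>q$, then $u=q+1$ or $u=q^2-1$.*

For $q+2\le u\le q^2-3$, the second bracket in (18) exceeds $\theta$, so $R<0$. For $u=q^2-2$, the first bracket is at least $q$. The second is at least $2q+2$ if $N=6$, and at least $2\theta/3$ if $N\ge8$. Again $R<0$.

Call a point **high** if $u=q+1$ and **far** if $u=q^2-1$. If $N=6$ and $\lambda<0$, then (18) also excludes far points.

**Step 2.** *There is at most one far point.*

Let $\ell$ be a full line through a far point. Every plane on $\ell$ has $t\le1$. By (20),
$$\sum(t-1)(t+q-2)=q\theta+(q^2-q-3)\lambda-q^3+3q+2>0.$$
So some plane has $t\le1-q$. Class sums are at least $-q$, so $u\ge-1$ on $\ell$.

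A line with two far points has $u$-sum greater than $2q$, so it is full. Its sum is then at least $2(q^2-1)-(q-1)>q^2+q$, contrary to (16).

**Step 3.** *There is no high point.*

Suppose $h$ is high, so that $R(q+1)=\theta-1$. For the class of a point $x$, put $C_x=\sum\max(0,1-s)$. The class sum is congruent to $q-C_x$ modulo $q-1$, and the class contributes at least $qC_x$ to $R(u(x))$.

*(i) No point has $3\le u\le q$.* Let $u(x)=q+1-e$ with $1\le e\le q-2$. In each plane on $hx$ we have $C_x-C_h\equiv e\pmod{q-1}$, so $C_x+eC_h\ge e$. Summing gives
$$eq(q\theta+1)\le R(q+1-e)+eR(q+1).$$
By (18), this says $e(q+1-e)\theta\le\theta-1-e\lambda$. As $|\lambda|<\theta$, we get $e(q-e)<1$, which is false.

*(ii) Full lines.* On a full line with no far point, the numbers $q+1-u$ sum to $q+1$, and each is $0$ or at least $q-1$. So no point on it has $u=1$. If $q\ge4$, the line has $q$ high points and one point with $u=0$.

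Let $\mathcal M$ be the set of points with $u=1$ if $q=3$, and with $u\in\{1,2\}$ if $q\ge4$. Every full line that meets $\mathcal M$ contains a far point.

*(iii) A line $\ell\ni h$ with $s=1$ contains no $x\in\mathcal M$.* Suppose it does. For a plane on $\ell$, put $y=t+1$. Then $y=(q-1)i-C_h$, where $i$ is the number of full lines in the class of $h$. By (20),
$$\sum y(y-q+1)=q\theta+\lambda.$$

Let $R_\pi$ be the contribution of the class of $h$ to $R(q+1)$. If $y\le q$, then $y(y-q+1)\le(q-1)R_\pi$, for the following reasons.

* For $0\le y\le q-1$, the left side is at most $0$.
* For $y=q$, we have $C_h\ne0$, so $R_\pi\ge q$.
* For $y<0$, we have $|y|\le C_h\le2q$. The bound $R_\pi\ge qC_h$ suffices unless $q=3$ and $C_h\in\{5,6\}$. In those cases $R_\pi$ is $19$ or $24$ respectively, which also suffices.

If the class of $x$ has no full line, then $y\le q$. By (ii) and Step 2, at most $\varepsilon$ planes are exceptional, where $\varepsilon\le1$ is the number of far points. In such a plane $y\le2q-1$. Therefore
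$$q\theta+\lambda\le(q-1)(\theta-1)+\varepsilon q(2q-1).$$
This is false, because $\theta+\lambda>0$ always, and $\theta+\lambda>2q^2$ when $\varepsilon=1$.

*(iv) Counting.* At most $(\theta-1)/q$ lines through $h$ have $s\le0$. By (ii) and (iii), $|\mathcal M|\le\theta-1+q$.

Let $q\ge4$. By (12), $(q-1)f(h)\ge\sum(s-1)=q\theta+\lambda$, so $f(h)>\theta$. By (ii), there are at least $(q-1)\theta$ high points. The only negative terms in $\sum u(u-q)=0$ come from $\mathcal M$. Hence
$$(q^2-1)\theta\le2(q-2)|\mathcal M|<4(q-2)\theta,$$
which is false.

Let $q=3$. Regard $u\bmod3$ as a function on $V^*$ that vanishes at $0$. By (16) it satisfies the parallelogram law, so it is a quadratic form. It takes the value $1$ at $h$. By the standard counts, it therefore takes this value on at least $2/9$ of all vectors, that is, on at least $3^{N-2}=\lambda^2$ points. At such a point, either $u=1$ or $(u-1)^2\ge9$. By (21),
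$$\theta_N+8\lambda^2-9|\mathcal M|\le\sum(u-1)^2=2\theta_N-1+3\lambda .$$
Substituting $\theta_N=(9\lambda^2-1)/2$ and $|\mathcal M|\le(\lambda^2+9)/6$ gives $2\lambda^2\le3\lambda+12$. This is false, since $|\lambda|\ge9$.

**Step 4.** *There is no far point.*

Let $h$ be far, and suppose first that some $x$ has $u(x)=q$. In a plane on $hx$, either the class of $h$ has a non-full line, or $t=1$ and the class of $x$ has a full line.

By (12), at most $(q\theta+1+q-\lambda)/(q-1)$ non-full lines pass through $h$. By (13), summing over the lines through $x$,
$$f(x)\le\frac{\sum s(s-1)}{q(q-1)}=\theta+\frac\lambda q.$$
These two bounds must add up to at least $q\theta+1$. That gives $(q^2-3q+1)\theta\le2-\lambda/q$, which is false. So $u<q$ away from $h$, and every full line contains $h$.

Let $N=6$, so that $\lambda=q^2$. Summing (19) over all points and using (21) gives
$$\sum_{\text{all lines}}(s^2-1)=(q\theta+1)(q\lambda-1)=(q^2-1)(\theta_5+q^2).$$
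So there are more than $\theta_5$ full lines. But only $\theta_5$ lines contain $h$.

Let $N\ge8$. For $x\ne h$ we have $f(x)\le1$, so (19) gives $u(x)^2\le q$. On a full line, the points other than $h$ have $u$-sum $q+1$, so they do not all have $u^2=q$. By (21),
$$f(h)\le\sum_{x\ne h}(q-u^2)=(q^2-1)^2-q^2\lambda<(q+1)\theta.$$
But (19) at $h$ gives $f(h)>(q^2-3)\theta$, a contradiction.

We have shown that $-q<u\le q$, which is condition (c) of Proposition 5.

**Step 5.** *The hyperoval case does not occur.*

A point with $u\ne q$ lies on no full line. So (19) gives $(u^2-q)\theta+\lambda u\le1$, and hence $|u|(|u|-1)\le q$. The hyperoval case needs $q$ even and a point with $u\le2-q$. This forces $q=4$ and $\lambda>0$, and then $u\in\{-2,-1,0,1,4\}$ everywhere.

Call a plane in the hyperoval case **special**. It has six full lines, no three concurrent. The six points on none of them have $u=-2$. Each other line is **mixed**, meaning that its values are $(4,4,4,-2,-2)$, so that $s=1$. By (16), $\tau=7$.

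Call a plane **big** if it is special or has $u=4$ throughout. By Lemma 4(i), a plane with a full line is big or has $\tau\le4$.

*A non-special plane on a mixed line has $|\tau|\le1$.* Formula (16) at a point with $u=-2$ gives $\tau\ge-1$. Suppose $\tau\ge2$. Then each of the three points with $u=4$ on the mixed line lies on a full line of the plane. So $\tau\le4$, and by (16) no three full lines of the plane are concurrent.

By (4), the plane has $u$-sum $20+4\tau\le36$. Four full lines would give a sum of at least $42$, and three give at least $30$. So the full lines form a triangle, and $\tau\ge3$.

By (16), every non-full line through a non-vertex point of the triangle has $s\ge\tau-3$. This applies to the three non-full lines through a vertex. Their $s$-sum is $\tau-4<3(\tau-3)$, a contradiction.

Now take a mixed line $\ell_0$. By (20), the planes on it satisfy $\sum(\tau^2-1)=(\lambda-1)(\lambda+5)>48$. So two of them, $\pi$ and $\pi'$, are special. Let $X$ be the solid they span.

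By (3), the quantity $\sum_{\ell\subset\rho\subset X}\tau(\rho)-4s(\ell)$ is the same for all lines $\ell\subset X$. Taking $\ell=\ell_0$ shows that it is at least $7$. So the planes of $X$ on a full line $\ell\subset\pi$ have $\tau$-sum at least $23$.

These planes meet $\pi'$ in two full and three mixed lines. If $\pi$ were the only big one, their sum would be at most $7+4+4+1+1=17$. So each of the six full lines of $\pi$ lies in a second big plane of $X$.

By Lemma 3(a), applied to $X\setminus\pi$, at most $21$ points of $X$ have odd $u$. Line sums are even, so one odd point would force at least $22$. Hence $u\in\{-2,0,4\}$ on $X$. Line sums are non-negative multiples of $4$, so each line of $X$ has $0$ or $2$ points with $u=-2$. This contradicts Lemma 3(c).

Thus condition (d) holds, and Proposition 5 applies.

### 6.3 Parabolic quadrics

Let $N=2g+1$, $D=q^{g-1}$ and $\theta=\theta_{2g-2}$, so that $D^2=(q-1)\theta+1$. Write $u$ and $s$ for the values of $S/q^g$ in codimensions $1$ and $2$. Then $S(V)=0$ and $s\in\{0,\pm1\}$. As before, (1) shows that $u$ is an integer.

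Over the lines through a point, (1) and (2) give
$$\sum(s+1)=(q\theta+1)(u+q)+D+1,\qquad\sum s(s+1)=(u+1)(\theta u+D^2+D).$$
Both sums are non-negative, so $u\ge-1$ or $u=-q$.

Suppose $u=-q$. The second sum is at most the first, so $(q-1)(\theta-1-D)\le D+1$. This forces $g=2$. Return briefly to the original $\mathrm{PG}(4,q)$. By Lemma 3(d), the solid with $u=-q$ meets $K$ in a line. The planes on this line give $|K|\le q+1+q^3<|P|$. Hence $u\ge-1$ everywhere.

By (3), $\sum_{x\in\ell}u(x)=qs(\ell)$. Together with (2), this gives
$$\sum_xu\,(D^2+Du+\theta u^2)=\sum_xu(x)\sum_{\ell\ni x}s(\ell)^2=q\sum_\ell s^3=q\sum_\ell s .$$
So $\sum u^3$, like $\sum u$, $\sum u^2$ and $\sum s$, has the same value for $K$ as for $P$. For $P$ we have $u\in\{0,\pm1\}$, so $\sum(u^3-u)=0$.

Since $u\ge-1$, all terms of this sum are non-negative. Therefore $u\in\{0,\pm1\}$, with the same frequencies as for $P$. Theorem 0 gives $K\cong P$. This completes the proof of Theorem 1. ∎

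## 7. Proof of Theorem 2

We return to the original space. By [6, Lemma 2.1], $|K|=|P|$. Put $m=d+1$. If $m>N/2$, Theorem 1 applies.

**The case $m<N/2$.** Let $K^*$ be the set of extreme hyperplanes, viewed in $\mathrm{PG}(V^*)$. Then $|K^*|=|P^*|$, and $P^*$ is a polar space of the same type as $P$.

By (4), for subspaces $M$ of a fixed dimension, $|K\cap M|$ and $|K^*\cap M^\perp|$ determine each other. So $K^*$ and $P^*$ have the same intersection numbers with $(N-m)$-spaces. Theorem 1 gives $K^*=P_1^*$ for some $P_1\cong P$. Formula (4) for $1$-spaces now gives $K=P_1$.

**The case $m=N/2$.** By (4), every proper subspace has $-1/(r-1)<\sigma\le1$. If $T>0$, then $m=b\le N-3$, and Proposition 5 applies directly.

It remains to treat elliptic $P$ with $m=g+1\ge3$. On $m$-spaces, $\sigma$ takes the value $1/q$, and all its values lie in $\{0\}\cup\{\pm q^{-i}:1\le i\le m/2\}$. Formulas (12) and (13) hold with $\lambda=-q$. As before, $u\in\delta\mathbb Z$, where $\delta=q^{1-\lfloor m/2\rfloor}$.

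*Claim: no $(m+1)$-space $Z$ has $1<u<q$.*

Suppose one does. For $m=3$, the $s$ are integers, but $\sum s(s-1)=(q+1)(u-1)(u-q)<0$. For $m\ge4$,
$$0\le\sum(s-1/q)(s-1)=q^2+1-(u-1)\big(\theta(q-u)+q+1+1/q\big).$$
For $m\ge5$ this fails, since $\theta(u-1)(q-u)\ge\theta\delta\ge q^2+q+1$.

For $m=4$, write $u=1+k/q$. The right side is $q^2+1-\theta_3k(q^2-q+1-k)/q^2$, which forces $k=1$. Put $s'=qs\in\{0,\pm1,\pm q\}$. Then
$$|K\cap Z|=q^3+1,\qquad|K\cap M|=\theta_3-qs',\qquad\sum(s'-1)(s'-q)=q^2+q.$$

Give each hyperplane $M$ of $Z$ the weight $\max(0,1-s')$. The total weight is at most $q+1$. Let $C(p)$ be the total weight of the hyperplanes through a point $p$ of $Z$. Reducing the identity $\sum_{M\ni p}|K\cap M|=\theta_3|K\cap Z|+q^3\mathbf 1_K(p)$ gives
$$\mathbf 1_K(p)\equiv C(p)+2\pmod{q-1}.$$

If $q\ge4$, then $C(p)>0$ for all $p$. So at most $q+1$ hyperplanes cover $Z$. They must form a pencil, each with weight $1$. Then $\mathbf 1_K$ is constant on the axis and constant off it. This is incompatible with $|K\cap Z|=q^3+1$.

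If $q=3$, the equation $\sum(s'-1)(s'-3)=12$ shows that exactly four hyperplanes have positive weight, each with weight $1$. They have a common point $p_0$, and $p_0\notin K$. On each line through $p_0$, the function $\mathbf 1_K$ is constant away from $p_0$. So $3$ divides $28$, which is false. This proves the claim.

We now apply Proposition 5 with $m+1=b$ in place of $m$.

* By (3), an $m$-space with $\sigma=1/q$ lies in an $(m+1)$-space with $\sigma>1/q$. By the claim, that space is extreme. This gives (a).
* By (4), all hyperplanes of $V$ on an extreme subspace are extreme. By (4) again, every hyperplane of an extreme subspace has $\sigma\ge0$. With the claim, this gives (b).
* Condition (c) was noted above, and (d) holds because hyperplanes of $V$ have $\sigma\ge0$.

Hence $K\cong P$. ∎

## 8. Limits of the results

The value $d=n-1$ cannot be allowed, because of quasi-polar spaces [2, 6]. The size hypothesis cannot simply be deleted from Theorem 1: a point cone over an ovoid of $\mathrm{PG}(3,q)$ has the same plane intersection numbers as $Q(4,q)$.

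The restrictions on $q$ are also needed, even in Theorem 0. Counterexamples come from Maiorana–McFarland bent functions. On $\mathbb F_4^N$ with $N\ge6$, put
$$F(x,y,z)=\mathrm{Tr}\,(x_1y_1^2+x_2y_2^2+x_3y_3^2+y_1y_2y_3)+\sum_jz_j^3\in\mathbb F_2 .$$
This function is invariant under non-zero scalars. Summing over $x$ first shows that the Fourier transform of $(-1)^F$ is $(-2)^N(-1)^{F(y,x,z)}$. So its zero set $K$ has the size and the hyperplane numbers of $H(N-1,4)$.

Since $F$ has degree $3$ over $\mathbb F_2$, it sums to zero on every $\mathbb F_4$-subspace of dimension $2$. So $K^*$ meets lines in $1$, $3$ or $5$ points. The count in Step 6 of Section 4 then shows that $K$ also has the codimension-2 numbers of $H(N-1,4)$. But $K$ is not Hermitian, because $F$ is not quadratic over $\mathbb F_2$.

For quadrics over $\mathbb F_2$, the function $x\cdot y+y_1y_2y_3+Q(z)$, with $Q$ non-degenerate in an even number of variables, works in the same way.

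Two cases are not treated here: parabolic quadrics with $d<n-2$, and the replacement of the hyperplane hypothesis by the size when $d<n/2$.
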